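# An elementary proof of the Thomas–Fermi asymptotics of the first two excited states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pelinovsky's theorems on the first two excited states of $\varepsilon^2u''+(1-x^2-u^2)u=0$. Uniqueness follows from a Wronskian comparison. The profile follows from a first-order differential inequality for the quotient by the ground state. The position of the zeros follows from an exact energy identity. The proof also improves the error $O(\varepsilon^{2/3})$ to the relative errors $O(\varepsilon)$ and $O(\varepsilon|\log\varepsilon|^{1/2})$.

## 1. The result

We consider real solutions, necessarily $C^\infty$, of

$$\varepsilon^2u''=(x^2+u^2-1)u. \tag{1}$$

The *ground state* $\eta$ is the positive solution on $\mathbb R$ that tends to $0$ at $\pm\infty$. A solution on $\mathbb R$ that tends to $0$ at $+\infty$ is

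* a *first excited state* if $u(0)=0$ and $u>0$ on $(0,\infty)$;
* a *second excited state* if, for some $a>0$, $u<0$ for $|x|<a$ and $u>0$ for $|x|>a$.

In the first case we put $a=0$, so $a$ always denotes the largest zero.

**Theorem.** *For all sufficiently small $\varepsilon>0$ there is exactly one first excited state $u_1$ and exactly one second excited state $u_2$. They are odd and even, respectively. Uniformly in $x\in\mathbb R$,*

$$u_1(x)=\bigl(1+O(\varepsilon)\bigr)\,\eta(x)\tanh\frac{x}{\sqrt2\,\varepsilon}, \tag{2}$$

$$u_2(x)=\bigl(1+O(\varepsilon|\log\varepsilon|^{1/2})\bigr)\,\eta(x)\tanh\frac{x-a}{\sqrt2\,\varepsilon}\,\tanh\frac{x+a}{\sqrt2\,\varepsilon}, \tag{3}$$

*and the positive zero of $u_2$ satisfies*

$$a=-\frac{\varepsilon}{\sqrt2}\Bigl(\log\varepsilon+\tfrac12\log|\log\varepsilon|-\tfrac32\log2+o(1)\Bigr). \tag{4}$$

*Moreover, $u_1(x)\to\operatorname{sign}(x)\sqrt{(1-x^2)_+}$ pointwise as $\varepsilon\to0$.*

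**Previous work.** Coles, Pelinovsky and Kevrekidis [3] obtained (4) from a variational ansatz. Pelinovsky [10, Theorems 1 and 2] proved the theorem with an additive $L^\infty$ error $O(\varepsilon^{2/3})$ in (2) and (3), and with $a$ an approximate zero. His is the only earlier proof I know. It uses ground-state estimates of Ignat and Millot [5], the Painlevé II analysis near $x=\pm1$ of Gallo and Pelinovsky [4], resolvent bounds for multi-well operators, two normal-form transformations, a contraction argument and a Lyapunov–Schmidt reduction. The contraction argument gives uniqueness near the ansatz.

**What is new.** The proof below uses none of those tools and needs no analysis of the corner layers at $x=\pm1$. It proves uniqueness among all solutions with the prescribed signs. Since $\eta\le1$, the estimates (2) and (3) imply those of [10]. Beyond textbook ODE theory, the only fact quoted is the classical expansion [11, §19.12]

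$$K(\kappa):=\int_0^1\frac{dr}{\sqrt{(1-r^2)(1-\kappa^2r^2)}}=\log\frac4{\sqrt{1-\kappa^2}}+o(1)\qquad(\kappa\uparrow1). \tag{5}$$

States with three or more zeros, which [10] discusses without proof, are not treated here.

Several devices have well-known precedents. Shooting while counting zeros is standard (see [7]), and Lemma 2 is an ODE relative of the Brezis–Oswald argument [2]. Division by the ground state is the Lassoued–Mironescu substitution [6]. The inequality $E\ge0$ in Section 4 is an analogue of Modica's estimate [8]. For clustered layers in bistable equations, see [1, 9].

Throughout, $\varepsilon$ is small, $c,C>0$ denote constants independent of $\varepsilon$, and $A\sim B$ means $A/B\to1$ as $\varepsilon\to0$.

## 2. Existence and the ground state

Zeros of nontrivial solutions of (1) are simple. We use three further observations.

**Decay.** If $u(+\infty)=0$, the maximum principle gives $|u(x)|\le|u(2)|e^{-(x-2)/\varepsilon}$ for $x\ge2$. By (1), $u'$ also decays exponentially. This justifies all boundary terms at infinity below.

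**Escape.** Say that $u$ *escapes* at a point $x>0$ if $uu'>0$ and $x^2+u^2>1$ there. By (1), $|u|$ is convex and increasing from that point on. So $u$ has no further zeros and does not tend to $0$.

**Oscillation.** If $b\ge0$ and $u$ has no zero in $(b,b+h)$, then

$$\max_{[b,b+h]}u^2\ \ge\ 1-(b+h)^2-\pi^2\varepsilon^2/h^2. \tag{6}$$

Otherwise Sturm comparison with $\sin(\pi(x-b)/h)$ would produce a zero.

**Lemma 1.** *There exist an even ground state, a first excited state and a second excited state.*

*Proof.* For $\alpha>0$ let $y_\alpha$ solve (1) with initial data $(y_\alpha,y_\alpha')(0)=(\alpha,0)$ in the even case, or $(0,\alpha)$ in the odd case. Let $Z(\alpha)$ be its number of positive zeros. Fix $n\in\{0,1\}$. The set $A=\{\alpha:Z(\alpha)>n\}$ is open.

The set $A$ contains all small $\alpha$. Indeed, then $|y_\alpha|\le\frac12$ on $[0,\frac12]$, and (6) forces zeros in $(0,\frac14)$ and in $(\frac14,\frac12)$.

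The set $A$ is bounded. In the even case $y_\alpha$ escapes immediately if $\alpha>1$. In the odd case $|y_\alpha''|\le\varepsilon^{-2}$ while $x\le1$ and $|y_\alpha|\le1$. So if $\alpha>1+\varepsilon^{-2}$, then $y_\alpha$ increases to the value $1$ before $x=1$ and escapes.

Let $\beta=\sup A$ and $y=y_\beta$. Then $Z(\beta)\le n$, since $A$ is open. If $y$ escaped, nearby solutions would escape at the same point with the same number of zeros, contradicting $\beta\in\overline A$. So $y$ never escapes.

It follows that $|y|\le1$, so $y$ is global, and that $|y|$ is nonincreasing on $[1,\infty)$. Hence $y$ has no zero in $[1,\infty)$ and has a limit at $+\infty$. This limit is $0$, since otherwise $|y|''\to\infty$.

For $\alpha\in A$ close to $\beta$, the solution $y_\alpha$ has $Z(\beta)$ zeros in $(0,1]$. It has at most one zero in $(1,\infty)$, because it escapes just after such a zero. Thus $n<Z(\beta)+1$, and so $Z(\beta)=n$.

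The even and odd cases with $n=0$ give a ground state and a first excited state. In the even case with $n=1$, the function $-y$ is a second excited state. ∎

The ground state is unique. Otherwise two of them satisfy $\eta>\tilde\eta$ on some maximal interval. There $\eta'\tilde\eta-\eta\tilde\eta'$ is strictly increasing by (1). But it is $\ge0$ at the left end and $\le0$ at the right end, whether these ends are finite or infinite.

Next, $\eta'\le0$ on $[0,\infty)$. Suppose that $\eta'(x)>0$, and let $b\in[0,x)$ be the last zero of $\eta'$ before $x$. Then $\eta''(b)\ge0$, so $b^2+\eta(b)^2\ge1$. Hence $\eta$ escapes at $x$, which is impossible.

In particular $\eta''(0)\le0$, so $\eta\le\eta(0)\le1$. Taking $h=\sqrt\varepsilon$ in (6) gives

$$\eta(x)^2\ge1-(x+\sqrt\varepsilon)^2-\pi^2\varepsilon\qquad(x\ge0). \tag{7}$$

Consequently

$$\eta\ge\eta^2\ge1-14\varepsilon\ \text{ on }[0,\sqrt\varepsilon],\qquad \eta\ge\tfrac12\ \text{ on }[0,\tfrac34]. \tag{8}$$

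## 3. Uniqueness

This section is valid for every $\varepsilon>0$.

**Lemma 2.** *Let $0<L\le\infty$, and let $f,g,p,q$ be smooth on $[0,L)$, with*

$$\varepsilon^2f''=(f^2-p)f,\qquad \varepsilon^2g''=(g^2-q)g,\qquad f(0)=g(0)=0.$$

*Assume that $f,g>0$ and $p\le q$ on $(0,L)$. Assume also that either $f'(0)>g'(0)$, or $f'(0)=g'(0)$ and $p'(0)<q'(0)$. Then on $(0,L)$ we have $f>g$, and $W=f'g-fg'$ is positive and increasing.*

*Proof.* We have $W(0)=0$ and

$$\varepsilon^2W'=fg\,[f^2-g^2+q-p],\qquad (f/g)'=W/g^2.$$

The bracket is positive at small $s>0$. In the second case this is because $f^2-g^2=O(s^2)$, while $q-p$ is at least a positive multiple of $s$. As long as the bracket is positive, $W$ increases, so $f/g$ increases from its initial value $f'(0)/g'(0)\ge1$. Hence the bracket cannot have a first zero in $(0,L)$. ∎

In particular, under these hypotheses $W$ cannot tend to $0$ at $L$.

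**Step 1: $a$ determines the state.** Suppose two excited states have the same largest zero $a$ but different slopes there. Apply Lemma 2 to their restrictions to $[a,\infty)$, with $p=q$. Its conclusion contradicts $W(\infty)=0$. So the slopes agree, and the states coincide.

This proves uniqueness of the first excited state. It is odd because $u(x)$ and $-u(-x)$ have the same Cauchy data at $0$.

**Step 2: a second excited state is even, and $a<\frac12$.** The functions $-u(a-s)$ and $-u(s-a)$ solve the same equation, are positive on $(0,2a)$ and vanish at both ends. By Lemma 2 their initial slopes agree. So they coincide, and $u$ is even.

Now take $f(s)=u(a+s)$, $g(s)=-u(a-s)$ and $L=2a$. The initial slopes agree and $q-p=4as$. Lemma 2 gives

$$0<W(a)=u'(2a)\,|u(0)|.$$

Since $u$ does not escape at $2a$, we must have $2a<1$.

**Step 3: $a$ is unique.** Suppose that $y_1,y_2$ are second excited states with positive zeros $a_1<a_2<\frac12$. Put

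$$k_j=\sqrt{1-a_j^2},\qquad \ell_j=2a_jk_j,\qquad U_j(s)=k_j^{-1}\,y_j(a_j+s/k_j).$$

Then $k_1>k_2$ and $\ell_1<\ell_2$. The zeros of $U_j$ are $-\ell_j$ and $0$, and

$$\varepsilon^2U_j''=(U_j^2-Q_j)U_j,\qquad Q_j(s)=1-\frac{s(s+\ell_j)}{k_j^4}.$$

On $(0,\infty)$ we have $Q_2<Q_1$, and also $Q_2'(0)<Q_1'(0)$. If $U_2'(0)\ge U_1'(0)$, then Lemma 2 with $f=U_2$ and $g=U_1$ contradicts $W(\infty)=0$. Hence $U_1'(0)>U_2'(0)$.

On $(-\ell_1,0)$ the order is reversed: $Q_1<Q_2$. So Lemma 2 applies to $f(s)=-U_1(-s)$ and $g(s)=-U_2(-s)$, and gives $f>g$ on $(0,\ell_1)$. But $f(\ell_1)=0<g(\ell_1)$. This contradiction proves uniqueness. ∎

## 4. The profile

Let $u$ be either excited state. By parity we work on $x\ge0$. Put $v=u/\eta$ and $w=1-v^2$. Then $\eta^2v'=u'\eta-u\eta'$ decays exponentially, and (1) gives

$$\varepsilon^2(\eta^2v')'=-\eta^4vw. \tag{9}$$

Introduce the variables

$$z=\frac{x-a}{\sqrt2\,\varepsilon},\qquad t=\frac1{\sqrt2\,\varepsilon}\int_a^x\eta .$$

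Primes denote $d/dx$ and dots denote $d/dt$, so $\dot v=\sqrt2\,\varepsilon v'/\eta$. Multiplying (9) by $4\eta^2v'$ gives

$$(\eta^6\dot v^2)'=\eta^6(w^2)'. \tag{10}$$

The quantity $E=w^2-\dot v^2$ would vanish if $v$ were exactly $\tanh t$. We show that the single number $E(0)$ controls the whole profile.

**Lemma 3.** *For $x>0$ we have $|v|<1$, $v'>0$ and $0\le E\le E(0)$. With $\delta=\sqrt{E(0)}$,*

$$(1-\delta)\tanh|t|\le|v|\le\tanh|t|. \tag{11}$$

*If $a\le\frac12\sqrt\varepsilon$, then, uniformly in $x\ge0$,*

$$v=\bigl(1+O(\varepsilon+\delta)\bigr)\tanh z. \tag{12}$$

*Proof.* By (10) and $\eta'\le0$,

$$(\eta^6E)'=(\eta^6)'w^2\le0,\qquad \eta^6E'=(\eta^6)'\dot v^2\le0.$$

Also, $\eta^6E=\eta^2(\eta^2-u^2)^2-2\varepsilon^2(\eta^2v')^2$ tends to $0$ at infinity. So the first inequality gives $E\ge0$, and the second gives $E\le E(0)$.

If $w$ vanished at a point, then $E\ge0$ would give $v'=0$ there, and (9) would force $v\equiv\pm1$. Since $v(a)=0$, we conclude that $|v|<1$. In particular $\delta\le1$.

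By (9), $\eta^2v'$ decreases strictly to $0$ on $[a,\infty)$. If $a>0$, it increases strictly from $0$ on $[0,a]$. Hence $v'>0$ for $x>0$, and $0\le E\le\delta^2$ yields

$$1-\delta-v^2\le\dot v\le1-v^2,\qquad v|_{t=0}=0.$$

The function $T=\tanh t$ solves $\dot T=1-T^2$, and $S=(1-\delta)T$ satisfies $\dot S\le1-\delta-S^2$. Comparison gives $S\le v\le T$ for $t\ge0$. The reflection $(t,v)\mapsto(-t,-v)$ handles $t\le0$. This proves (11).

Now let $a\le\frac12\sqrt\varepsilon$. For $x\le\sqrt\varepsilon$, (8) gives $(1-14\varepsilon)|z|\le|t|\le|z|$. By concavity of $\tanh$ on $[0,\infty)$, we get $\tanh t=(1+O(\varepsilon))\tanh z$. For $x\ge\sqrt\varepsilon$ the same holds because $z\ge t\ge c/\sqrt\varepsilon$. Thus (11) implies (12). ∎

To find $\delta$, we relate it to the mass removed from the ground state,

$$M=\int_0^\infty(\eta^2-u^2)\,dx=\int_0^\infty\eta^2w\,dx.$$

Write $\rho=\eta(0)^2$, so that $0\le1-\rho\le14\varepsilon$.

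**Lemma 4.** *We have*

$$\int_0^\infty|x-a|\,\eta^2w\,dx\le C\varepsilon^2,\qquad c\varepsilon\le M\le C\varepsilon, \tag{13}$$

$$\rho^2\delta^2+2\rho(1-\rho)\,w(0)=4aM+O(\varepsilon^2). \tag{14}$$

*Proof.* By (1), the function $(1-u^2)^2+2x^2u^2-2\varepsilon^2u'^2$ has derivative $4xu^2$. It tends to $1$ at infinity, so

$$(1-u(0)^2)^2-2\varepsilon^2u'(0)^2=1-4\int_0^\infty xu^2\,dx.$$

The same identity for $\eta$ reads

$$(1-\rho)^2=1-4\int_0^\infty x\eta^2\,dx. \tag{15}$$

At $x=0$ we have $1-u^2=1-\rho+\rho w$ and $2\varepsilon^2u'^2=\rho^2\dot v^2$. Subtracting the two identities therefore gives

$$\rho^2\delta^2+2\rho(1-\rho)\,w(0)=4\int_0^\infty x\,\eta^2w\,dx.$$

So (14) follows from (13).

To prove (13), multiply (9) by $x-a$ and integrate by parts. There is no boundary term at $0$, because either $a=0$ or $v'(0)=0$. We obtain

$$\int_0^\infty|x-a|\,|v|\,\eta^4w\,dx=\varepsilon^2\int_0^\infty\eta^2v'\,dx\le2\varepsilon^2.$$

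It remains to remove the extra factor $|v|\eta^2$. The function $|v|\ge|u|$ increases as $x$ moves away from $a$, and $a<\frac12$. Apply (6) to $(a,a+8\varepsilon)$, and also to $(a-8\varepsilon,a)$ if $a\ge8\varepsilon$. This shows that $|v|\ge\frac12$ whenever $x\ge0$ and $|x-a|\ge8\varepsilon$. Together with (8), it gives

$$\int_0^{3/4}|x-a|\,\eta^2w\,dx\le64\varepsilon^2+16\varepsilon^2.$$

Since $w$ decreases on $[\frac12,\infty)$, the part of this integral over $[\frac12,\frac34]$ shows that $w\le C\varepsilon^2$ on $[\frac34,\infty)$. By (15), $\int_0^\infty x\eta^2\,dx\le\frac14$. The first bound in (13) follows.

Splitting the integral for $M$ at $|x-a|=\varepsilon$ now gives $M\le C\varepsilon$. On $[a,a+\varepsilon]$, (8) and (11) give $\eta^2w\ge\frac14\operatorname{sech}^2 1$. Hence $M\ge c\varepsilon$. ∎

**The first excited state.** Here $a=0$. Both terms on the left of (14) are nonnegative, so $\delta=O(\varepsilon)$. Then (12) is exactly (2).

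For the pointwise limit it suffices to show that $\eta^2\to(1-x^2)_+$ on $[0,\infty)$. The lower bound is (7), and at $x=0$ the upper bound is $\eta\le1$. Suppose that, along a sequence $\varepsilon\to0$, $\eta^2$ exceeds $(1-x^2)_+$ by a fixed amount at some $b>0$. By monotonicity there is then a fixed excess on an interval to the left of $b$. Fatou's lemma gives

$$\liminf\int_0^\infty x\eta^2\,dx>\int_0^1x(1-x^2)\,dx=\tfrac14,$$

contradicting (15).

## 5. The zeros of the second excited state

Now $v'(0)=0$, so $w(0)=\delta>0$. By (13) and (14), $\delta^2\le C\varepsilon$, so $\delta\to0$. Moreover, (14) becomes

$$\rho^2\delta^2+O(\varepsilon\delta)=4aM+O(\varepsilon^2). \tag{16}$$

Put $\zeta=a/(\sqrt2\,\varepsilon)$. We derive two relations between $\zeta$ and $\delta$.

**First relation.** On $[0,a]$ the function $w$ increases, so (10) gives $(\eta^6\dot v^2)'\le(w^2)'$. Integrating from $0$, and using also $E\le\delta^2$, we find

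$$\eta^6\dot v^2\le w^2-\delta^2\le\dot v^2\qquad\text{on }[0,a].$$

Since $v'=\eta\dot v/(\sqrt2\,\varepsilon)$, it follows that

$$\eta(a)\,\zeta\ \le\ I:=\int_0^a\frac{v'\,dx}{\sqrt{w^2-\delta^2}}\ \le\ \frac{\zeta}{\eta(a)^2}. \tag{17}$$

The substitution $v=-\sqrt{1-\delta}\;r$ and (5) give

$$I=\frac1{\sqrt{1+\delta}}\,K\!\left(\sqrt{\frac{1-\delta}{1+\delta}}\right)=\frac12\log\frac8\delta+o(1).$$

As $\eta(a)\ge\frac12$, (17) shows that $\zeta\to\infty$. By (13), $aM/\varepsilon^2\ge c\zeta\to\infty$. So (16) forces $\delta/\varepsilon\to\infty$, and hence

$$\delta^2\sim4aM. \tag{18}$$

In particular $\delta\ge\varepsilon$, so $\zeta\le2I=O(|\log\varepsilon|)$ and $a\le\frac12\sqrt\varepsilon$. By (8), $\eta(a)=1+O(\varepsilon)$. Now (17) gives $\zeta=I+o(1)$, that is,

$$\delta\sim8e^{-2\zeta}. \tag{19}$$

**Second relation.** We have

$$\frac{M}{\sqrt2\,\varepsilon}=\int_{-\zeta}^\infty\eta^2w\,dz.$$

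By (8) and (12), the integrand tends to $\operatorname{sech}^2z$ uniformly on bounded sets. By (13), the region $|z|\ge R$ contributes at most $C/R$. So the integral tends to $\int_{\mathbb R}\operatorname{sech}^2z\,dz=2$, and (18) becomes

$$\delta\sim4\varepsilon\sqrt\zeta. \tag{20}$$

**Conclusion.** Comparing (19) and (20) gives

$$2\zeta+\tfrac12\log\zeta=\log(2/\varepsilon)+o(1).$$

Hence $\zeta\sim\frac12|\log\varepsilon|$. Inserting this in $\log\zeta$ yields

$$2\zeta=|\log\varepsilon|-\tfrac12\log|\log\varepsilon|+\tfrac32\log2+o(1),$$

which is (4).

Finally, (20) gives $\delta=O(\varepsilon|\log\varepsilon|^{1/2})$. For $x\ge0$, (19) gives

$$0\le1-\tanh\frac{x+a}{\sqrt2\,\varepsilon}\le2e^{-2\zeta}=O(\delta).$$

So (12) implies (3) for $x\ge0$, and evenness gives it for all $x$. The theorem is proved. ∎
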